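\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\stint}{\int_{-\infty}^\infty}
\newcommand{\vt}{\vartheta}
\newcommand{\dr}{\mathrm{dr}}
\begin{document}
\begin{center}
{\Large\bf A complete set of nonlinear identities for\\
the scattering phase of integrable models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
The identities of Korepin and Slavnov for the scattering phase are
extended to a family with a free parameter, valid for an arbitrary
filling function. For the Bose gas with any number of Fermi seas, this
family is proved to generate all polynomial relations between the values
of the phase and of its derivatives.
\end{abstract}
\vskip1cm

Korepin and Slavnov \cite{KS} discovered that the scattering phases at
the two Fermi points of an integrable model obey a quadratic equation,
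and Slavnov \cite{S} extended it to finite temperature. Analogous
relations were later obtained for models with several species of
particles \cite{KR} and for states with several Fermi seas
\cite{EC,RCDD}. These works supply identities, but do not decide whether
there are others. Here we settle this question for polynomial
identities. We embed the identities of \cite{KS,S} in a family with a
free parameter and extract from it infinitely many further relations.
Our main theorem states that the resulting list is complete. The
identities hold for a general odd bare phase, and completeness is proved
for the one-dimensional Bose gas with delta-function repulsion.

A state of the model is described by a filling function $\vt(\lambda)$.
At thermal equilibrium this is the Fermi weight of Yang and Yang
\cite{YY}. In the ground state it is the indicator function of an
interval $[-q,q]$, and for several Fermi seas it is the indicator
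function of a union of intervals. We allow any integrable $\vt$ of
bounded variation. The dressing $f^\dr$ of a function $f$ is defined by
\begin{equation}\label{dress}
f^\dr(\lambda)-\stint k(\lambda-\nu)\vt(\nu)f^\dr(\nu)\,d\nu=f(\lambda),
\qquad k=\varphi',
\end{equation}
where $2\pi\varphi$ is the bare phase. The scattering phase
$F(\lambda,\mu)$ is the dressing of $\varphi(\lambda-\mu)$ with respect
to $\lambda$ \cite{KBI}. We write $F_j=\partial_\mu^jF$. For the Bose
gas with coupling constant $c>0$,
\begin{equation}\label{bose}
\varphi(\lambda)=\frac1\pi\arctan\frac\lambda c .
\end{equation}
In general we assume that $\varphi$ is odd, smooth, and bounded together
with each of its derivatives, and that \eq{dress} is uniquely solvable
in the space of bounded continuous functions. For the Bose gas with
$0\le\vt\le1$ this is so, because the integral operator has norm less
than one.

The known quadratic identity can be written as
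\begin{equation}\label{slav}
F(\lambda,\mu)+F(\mu,\lambda)
+\stint F(\lambda,\nu)F(\mu,\nu)\,d\vt(\nu)=0 .
\end{equation}
For even $\vt$ one has $F(-\lambda,-\mu)=-F(\lambda,\mu)$, and \eq{slav}
is the result of \cite{S}. For a union of intervals it is given in
\cite{EC}. The ground state identity of \cite{KS} is
\begin{equation}\label{ks}
\bigl(1-F(q,q)\bigr)\bigl(1+F(-q,-q)\bigr)+F(q,-q)F(-q,q)=1 .
\end{equation}

To introduce the parameter, take a complex number $\kappa$ and a bounded
solution $g$ of
\begin{equation}\label{g}
g'+\kappa g=k .
\end{equation}
Let $G(\lambda,\mu)$ and $\widetilde G(\lambda,\mu)$ be the dressings of
$g(\lambda-\mu)$ and of $-g(\mu-\lambda)$. We shall prove that, for
every filling,
\begin{gather}
G(\lambda,\mu)+\widetilde G(\mu,\lambda)
+\stint G(\lambda,\nu)\widetilde G(\mu,\nu)\,d\vt(\nu)=0,\label{quad}\\
\det(I+G\,d\vt)=1 .\label{det}
\end{gather}
The determinant is the Fredholm series of the kernel $G$ with respect to
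the signed measure $d\vt$.

For $\kappa=0$ and $g=\varphi$ we have $G=\widetilde G=F$. Then
\eq{quad} is \eq{slav}, and \eq{det} gives $\det(I+F\,d\vt)=1$, which is
\eq{ks} in the ground state. For $\kappa>0$ we have
$g(\lambda)=\int_0^\infty e^{-\kappa u}k(\lambda-u)\,du$. Hence, as
$\kappa\to+\infty$, uniformly in $\lambda$ and $\mu$,
\[
G(\lambda,\mu)=-\int_0^\infty e^{-\kappa u}F_1(\lambda,\mu+u)\,du
\sim-\sum_{j\ge1}\kappa^{-j}F_j(\lambda,\mu),
\]
and $\widetilde G$ has the same expansion with $-\kappa$ in place of
$\kappa$. The leading term of \eq{quad} is the familiar symmetry
$F_1(\lambda,\mu)=F_1(\mu,\lambda)$. Expanding the logarithm of \eq{det}
in traces, we find that for every $n\ge1$ the quantity
\begin{equation}\label{Delta}
\Delta_n=\sum_{r=1}^n\frac1r
\sum_{\substack{j_1+\dots+j_r=n\\ j_p\ge1}}
\int F_{j_1}(\nu_1,\nu_2)\cdots F_{j_r}(\nu_r,\nu_1)
\prod_{p=1}^r d\vt(\nu_p)
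\end{equation}
vanishes. Thus the scattering phase obeys an identity of each degree $n$.

To state completeness, consider a step filling
\begin{equation}\label{step}
\vt(\nu)=\sum_{a=1}^Ns_a\theta(\nu-x_a),\qquad \sum_{a=1}^Ns_a=0,
\qquad s_1\ne0 ,
\end{equation}
where $\theta$ is the Heaviside function and the jumps $s_a$ are fixed
rational numbers. The points $x_a$ are distinct and move freely on the
real line, keeping their order, which need not be the order of their
labels. We assume $0\le\vt\le1$. A point with $s_a=0$ serves simply as a
free argument of $F$. In particular, \eq{step} covers any number of
Fermi seas together with any number of free arguments. Introduce the
$N\times N$ matrices
\[
S=\mathrm{diag}(s_a),\qquad
J^{ij}_{ab}=(\partial_\lambda^i\partial_\mu^jF)(x_a,x_b),\qquad i,j\ge0 .
\]
The identities above and their derivatives in $\lambda$ and $\mu$ give
\begin{gather}
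J^{ij}+(J^{ji})^t+J^{i0}S(J^{j0})^t=0,\label{A}\\
J^{i,j+1}-(J^{j,i+1})^t=0,\label{B}\\
\det(I+J^{00}S)-1=0,\label{C}\\
\Delta_n=0,\qquad n=1,3,5,\dots,\label{D}
\end{gather}
where the integral in \eq{Delta} is now
$\mathrm{tr}(J^{0j_1}S\cdots J^{0j_r}S)$.

\medskip\noindent{\bf Theorem.}
{\it Fix $c>0$. A polynomial with complex coefficients in the $x_a$ and
the $J^{ij}_{ab}$ vanishes on the scattering phase of the Bose gas, for
all positions of the points, if and only if it belongs to the ideal
generated by the left-hand sides of \eq{A}--\eq{D}. The coordinates
$x_a$ and the functions
\begin{equation}\label{free}
F_j(x_a,x_b)\quad(a<b,\ j\ge0),\qquad
F_j(x_b,x_b)\quad(b\ge2,\ j\ \text{odd})
\end{equation}
are algebraically independent. Moreover, no relation in \eq{D} can be
omitted: there are numerical matrices that violate it and satisfy all
the other relations.}
\medskip

Derivatives with respect to the Fermi points are covered as well. By
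\eq{dress} they are polynomials in the $J^{ij}_{ab}$, since
$\partial F(\lambda,\mu)/\partial x_a=s_aF_1(\lambda,x_a)F(x_a,\mu)$
(cf.~\cite{KS,EC}).

The theorem also has a consequence at finite temperature. Consider any
identity of the same form as \eq{slav}, that is, a finite sum
\begin{equation}\label{gen}
\sum_{r\ge0}\int P_r\;d\vt(\nu_1)\cdots d\vt(\nu_r)=0 .
\end{equation}
Here $P_r$ is a polynomial with constant coefficients in the values of
$F$ and its derivatives, taken at pairs of points chosen from
$\nu_1,\dots,\nu_r$ and from some free arguments.

\medskip\noindent{\bf Corollary.}
{\it Suppose that \eq{gen} holds for the Bose gas, at one value of $c$,
for all fillings \eq{step}. Then it holds for every bare phase and every
filling $0\le\vt\le1$ that satisfy our assumptions, including the
thermal ones.}
\medskip

We begin the proofs with \eq{quad}, using the cancellation of double
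integrals noticed in \cite{S}. Let $L=-F_1$ be the dressing of
$k(\lambda-\mu)$. Then
\begin{equation}\label{res}
f^\dr(\lambda)=f(\lambda)+\stint L(\lambda,\nu)\vt(\nu)f(\nu)\,d\nu .
\end{equation}
Since $k$ is even, \eq{g} gives $\partial_\mu G=\kappa G-L$ and
$\partial_\mu\widetilde G=-\kappa\widetilde G-L$. The terms with
$\kappa$ cancel upon integration by parts, so the integral in \eq{quad}
equals
\[
\stint\bigl[L(\lambda,\nu)\widetilde G(\mu,\nu)
+G(\lambda,\nu)L(\mu,\nu)\bigr]\vt(\nu)\,d\nu .
\]
Insert the representation \eq{res} for $G$ and $\widetilde G$. The double
integral of
$L(\lambda,\nu)\vt(\nu)g(\nu-\xi)\vt(\xi)L(\mu,\xi)$ appears twice, with
opposite signs. By \eq{res}, the two single integrals are
$g(\lambda-\mu)-G(\lambda,\mu)$ and
$-g(\lambda-\mu)-\widetilde G(\mu,\lambda)$. This proves \eq{quad}.

We prove \eq{det} first for a step filling. Take a finite interval with
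all the $x_a$ in its interior, and consider on it the space $L^2$ and
the Sobolev space $H^1$. Define
\[
D=\partial+\kappa:\ H^1\to L^2,\qquad
V:\ L^2\to H^1,\quad
(Vf)(\lambda)=\int g(\lambda-\nu)\vt(\nu)f(\nu)\,d\nu .
\]
The operator $D$ is bounded. The operator $V$ is of trace class, because
it maps $L^2$ boundedly into $H^3$. Hence $\det(I-DV)=\det(I-VD)$. Let
$\hat k$ be the integral operator in \eq{dress}. Then $DV=\hat k$, and
integration by parts gives
\[
(VDf)(\lambda)=(\hat kf)(\lambda)-\sum_ag(\lambda-x_a)s_af(x_a).
\]
Therefore $I-VD=(I-\hat k)(I+G\,d\vt)$. The determinant of $I-\hat k$ is
the same in both spaces, since $\hat k$ is the product of a trace class
map $L^2\to H^1$ and the embedding $H^1\to L^2$, taken in either order.
It is nonzero by unique solvability. Cancelling it, we obtain \eq{det}.

For a general filling, let $p_n(\nu)$ be the point of the grid
$\{j/n:|j|\le n^2\}$ nearest to $\nu$. Let $\vt_n$ be the compactly
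supported step function for which $d\vt_n$ is the image of $d\vt$ under
$p_n$. Then $\vt_n\to\vt$ in $L^1$, so the operators in \eq{dress}
converge in norm. Thus the dressed functions exist for large $n$ and
converge uniformly, together with each of their derivatives. Since
$\int f\,d\vt_n=\int f(p_n(\nu))\,d\vt(\nu)$, every term of the Fredholm
series converges by dominated convergence. Hadamard's inequality bounds
the series uniformly in $n$. This proves \eq{det} in general.

The same approximation deduces the corollary from the theorem. For a
filling \eq{step}, the left-hand side of \eq{gen} is a polynomial in the
$J^{ij}_{ab}$. It lies in the ideal of \eq{A}--\eq{D}, so it vanishes
for every bare phase. Coinciding arguments are included by continuity.
Finally, we may make the values of $\vt_n$ rational numbers in $[0,1]$,
not all zero, by changing each of them by at most $n^{-3}$. This does
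not affect the limit.

We turn to the theorem. The ``if'' part has already been proved. We
first show that the ``only if'' part follows from the independence of
\eq{free}. For this purpose, treat the $J^{ij}_{ab}$ as indeterminates
subject to \eq{A}--\eq{D}. Call $n=i+j$ the order of $J^{ij}$, and write
$\equiv$ for equality up to polynomials in entries of lower order.

Relation \eq{A} with $i=j=0$ gives $(I+SJ^{00})(I+S(J^{00})^t)=I$. For
$n\ge1$, relation \eq{A} with $i=n$, $j=0$ therefore yields
\[
J^{n0}=-(J^{0n})^t(I+SJ^{00}).
\]
For $i,j\ge1$, relations \eq{A} and \eq{B} give
$J^{ij}\equiv-(J^{ji})^t=-J^{i-1,j+1}$. Thus all matrices of order $n$
are expressed through $J^{0n}$ and lower orders, and
\[
J^{0n}=(J^{n-1,1})^t\equiv(-1)^{n-1}(J^{0n})^t .
\]
This eliminates the entries of $J^{0n}$ below the diagonal, and for even
$n$ also those on the diagonal. For odd $n$ we have
$\Delta_n\equiv\sum_as_aJ^{0n}_{aa}$, which eliminates $J^{0n}_{11}$.
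So, modulo the ideal, any polynomial reduces to a polynomial in $x$,
$J^{00}$ and the quantities \eq{free} with $j\ge1$.

Next, split the indices into the $N_0$ indices with $s_a\ne0$ and the
rest, and write
\[
S=\begin{pmatrix}S_0&0\\0&0\end{pmatrix},\qquad
J^{00}=\begin{pmatrix}A&B\\C&E\end{pmatrix},\qquad U=I+AS_0 .
\]
The relations of order zero become
\[
US_0^{-1}U^t=S_0^{-1},\qquad\det U=1,\qquad B=-UC^t,\qquad
E+E^t=-CS_0C^t .
\]
The first two generate the prime ideal of the group
$SO(N_0,\mathbb C)$. The last two leave $C$ and the entries of $E$ above
the diagonal free. Hence these relations define an integral domain
$\mathcal R_0$ of transcendence degree $N(N-1)/2$. This is exactly the
number of quantities \eq{free} with $j=0$.

Adjoin to $\mathcal R_0$, as free variables, the $x_a$ and the quantities
\eq{free} with $1\le j\le n$. If the independence statement holds, then
the $x_a$ and the quantities \eq{free} with $0\le j\le n$ form a
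transcendence basis of the resulting domain. Every nonzero element of
this domain divides a nonzero polynomial in the basis, namely the
constant term of its minimal equation. Such an element cannot vanish on
the scattering phase. This gives the ``only if'' part.

The last assertion of the theorem is also algebraic. Put $J^{00}=0$, and
let every other $J^{ij}$ have only a $(1,1)$ entry. Then \eq{C} holds.
At order $n$, relations \eq{A} and \eq{B} link the $n+1$ unknown numbers
into a chain
\[
J^{n0},\quad J^{0n},\quad J^{n-1,1},\quad J^{1,n-1},\quad\dots,
\]
in which neighbours agree up to sign and terms of lower order. For even
$n$ there is one more relation, \eq{A} with $i=j$, and it fixes the last
member. For odd $n$ there is none. So \eq{A} and \eq{B} can be solved
order by order with $J^{0n}_{11}$ arbitrary for every odd $n$.
Consequently $\Delta_1,\Delta_3,\dots$ can be given any values.

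It remains to prove the independence of \eq{free}, and only here is the
explicit form \eq{bose} needed. The plan is to transfer a hypothetical
relation to the individual terms of the Neumann series. The $m$-th term
has a singularity that the earlier terms lack, and we show that it
cannot cancel.

By scaling we may take $c=1$. Put
\[
\varphi_n(\lambda)=\arctan\frac\lambda n,\qquad
k_n(\lambda)=\varphi_n'(\lambda)=\frac n{n^2+\lambda^2}.
\]
Replace $\varphi$ by $z\varphi_1$, so that the Bose gas corresponds to
$z=1/\pi$. Then $F=\sum_{m\ge1}z^mF^{[m]}$, where, with $\nu_0=\lambda$,
\begin{equation}\label{neu}
F^{[m]}(\lambda,\mu)=\int\varphi_1(\nu_{m-1}-\mu)
\prod_{p=1}^{m-1}k_1(\nu_{p-1}-\nu_p)\vt(\nu_p)\,d\nu_p .
\end{equation}
Denote the quantities \eq{free} by $X_\alpha$, with $\alpha=(a,b,j)$,
and their coefficients in $z$ by $X_\alpha^{[m]}$. Formul\ae\ \eq{step}
and \eq{neu} define $X^{[m]}_\alpha$ for all $x\in\mathbb R^N$, whatever
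the order of the points. Since
\[
\stint\vt(\nu)f(\nu)\,d\nu=-\sum_as_a\int_0^{x_a}f(\nu)\,d\nu,
\]
the function $X^{[m]}_\alpha$ is real analytic on $\mathbb R^N$. Its
Taylor series at $x=0$ has rational coefficients and no terms of degree
less than $m-1$. For complex $|x_a|<\delta\le1/4$ it is bounded by
$C_\alpha(C\delta)^{m-1}$, with constants independent of $m$ and
$\delta$. Hence, for $|z|\le1$, the function $X_\alpha$ is holomorphic
near $x=0$, and its Taylor coefficients belong to $\mathbb Q[z]$.

Suppose that $x$ and the $X_\alpha$ are algebraically dependent at
$z=1/\pi$. Then some finite set of monomials in $x$ and $X$ is linearly
dependent. The admissible configurations form an open cone with vertex
$x=0$, so the Taylor series of these monomials are linearly dependent
too. All maximal minors of the matrix of their Taylor coefficients
therefore vanish at $z=1/\pi$. These minors lie in $\mathbb Q[z]$, and
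$\pi$ is transcendental, so they vanish identically. We obtain a nonzero
polynomial $P\in\mathbb Q[z,x,X]$ such that
\begin{equation}\label{rel}
P\Bigl(z,x,\sum_{m\ge1}z^mX^{[m]}(x)\Bigr)=0
\end{equation}
as a formal series in $z$. By analyticity of each coefficient, \eq{rel}
holds for all $x\in\mathbb R^N$.

Choose such a $P$ of least total degree in $X$. This degree is positive.
Let $W_\alpha=\sum_lz^lW_\alpha^{[l]}(x)$ be the result of the same
substitution in $\partial P/\partial X_\alpha$. By minimality the
$W_\alpha$ are not all zero. Let $v$ be the least $l$ for which some
$W_\alpha^{[l]}$ is not identically zero. We shall reach a contradiction
by proving that all $W_\alpha^{[v]}$ vanish. Note that $W_\alpha^{[l]}$
is a polynomial in $x$ and $X^{[1]},\dots,X^{[l]}$.

Taylor's formula and \eq{rel} give
\[
P\Bigl(z,x,\sum_{l<m}z^lX^{[l]}\Bigr)
=-\sum_\alpha W_\alpha\sum_{l\ge m}z^lX_\alpha^{[l]}+O(z^{2m}).
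\]
From now on let $m>v+1$. Comparing the coefficients of $z^{m+v}$ and
$z^{m+v+1}$, we see that
\begin{equation}\label{Q}
Q_m=\sum_\alpha W_\alpha^{[v]}X_\alpha^{[m]},\qquad
\widetilde Q_m=\sum_\alpha\bigl(W_\alpha^{[v]}X_\alpha^{[m+1]}
+W_\alpha^{[v+1]}X_\alpha^{[m]}\bigr)
\end{equation}
are polynomials in $x$ and $X^{[1]},\dots,X^{[m-1]}$.

We now locate the singularities. Take any configuration of distinct
points and two neighbouring points in it, situated at $y$ and $y+t$. Let
$w$ be the value of $\vt$ between them. Vary $t>0$ by moving the right
neighbour rigidly, together with all the points to its right. In
\eq{neu} write $\vt=w+(\vt-w)$. The integrals against the constant $w$
are evaluated by the convolution formul\ae\ $k_n*k_l=\pi k_{n+l}$ and
$k_n*\varphi_l=\pi\varphi_{n+l}$. We get
\begin{multline}\label{resum}
F^{[m]}(\lambda,\mu)=\sum_{r=0}^{m-1}(\pi w)^{m-1-r}
\sum_{\substack{n_0+\dots+n_r=m\\ n_p\ge1}}
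\int\varphi_{n_r}(\nu_r-\mu)\\
\times\prod_{p=1}^rk_{n_{p-1}}(\nu_{p-1}-\nu_p)
\bigl(\vt(\nu_p)-w\bigr)\,d\nu_p .
\end{multline}
The term with $r=0$ is $(\pi w)^{m-1}\varphi_m(\lambda-\mu)$.

The weight $\vt-w$ is supported on the two half-lines $\nu=y-u$ and
$\nu=y+t+u$, $u\ge0$. As a function of $u$ it is bounded and independent
of $t$, and the points $x_a$ lie on these half-lines at fixed $u$. So in
the resulting expression for $X_\alpha^{[m]}$, a factor with both
arguments on one half-line does not depend on $t$. Every other factor
has the form $\pm\varphi_n^{(j)}(t+u)$ with $u\ge0$. Put
\[
\Omega_n=\{\mathrm{Re}\,t>0\}\cup\{\mathrm{Im}\,t>n\}.
\]
This domain is simply connected, is preserved by shifts to the right,
and does not contain $\pm in$. Thus $\varphi_n$ continues
holomorphically to it, and $\varphi_n(t)=\pi/2-\arctan(n/t)$ there for
$|t|>n$. The quantities
\[
\sup_{u\ge0}|\varphi_n^{(j)}(t+u)|\qquad\text{and}\qquad
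\int_0^\infty|k_n(t+u)|\,du
\]
are bounded on compact subsets of $\Omega_n$ and in the half-plane
$\mathrm{Im}\,t\ge n+1$. Integrate successively over
$\nu_r,\dots,\nu_1$. It follows that a term in which all $n_p\le n$ is
holomorphic in $\Omega_n$ and bounded for $\mathrm{Im}\,t\ge n+1$.

Call a function regular if it continues holomorphically from
$\mathrm{Re}\,t>0$ to a neighbourhood of $t=im$. We draw two
conclusions.

(i) All $X_\alpha^{[l]}$ with $l<m$ are regular. Hence so are $Q_m$,
$\widetilde Q_m$, $W_\alpha^{[v]}$ and $W_\alpha^{[v+1]}$. Moreover,
$W_\alpha^{[v]}$ is holomorphic in $\Omega_v$ and grows at most
polynomially for $\mathrm{Im}\,t\ge v+1$.

(ii) In $X^{[m]}_{abj}$ all terms with $r\ge1$ are regular. The term
with $r=0$ is regular too, unless $x_a$ and $x_b$ are the two chosen
neighbours. In that case it equals
$\pm(\pi w)^{m-1}\varphi_m^{(j)}(t)$. At $t=im$ the function
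$\varphi_m^{(j)}$ has a logarithmic singularity for $j=0$ and a pole of
order $j$ for $j\ge1$.

Consider first a pair $a<b$. The points can be ordered so that $x_a$ and
$x_b$ are neighbours and $w\ne0$. Indeed, if $s_a$ or $s_b$ is nonzero,
put a point of the pair with nonzero jump first and the other one
second. Otherwise start with $x_1,x_a,x_b$. Fix such a configuration and
vary $t$. Suppose that some $W^{[v]}_{abj}(t)$ is not identically zero,
and take the largest such $j$. By (i) and (ii), its term is the only one
in $Q_m$ containing the strongest singularity. Since $Q_m$ is regular,
\[
W^{[v]}_{abj}(im)=0\qquad\text{for all }m>v+1 .
\]
After division by a power of $t$, this function is bounded and
holomorphic in the half-plane $\mathrm{Im}\,\zeta>0$, where
$\zeta=t-i(v+1)$. The zeros of a nonzero function of this kind obey the
Blaschke condition $\sum\mathrm{Im}\,\zeta/(1+|\zeta|^2)<\infty$. Our
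zeros $\zeta=i,2i,\dots$ violate it. Hence all $W^{[v]}_{abj}$ vanish on
the configurations with the chosen order. These form an open set, so
$W^{[v]}_{abj}=0$ on $\mathbb R^N$ whenever $a<b$.

Now fix $b\ge2$. Order the points so that $x_1$ is the leftmost and
$x_b$ is the next, and take these two as the neighbours. Then $w=s_1$,
and $\vt-w=-s_1$ on the whole left half-line. By the previous step,
$\widetilde Q_m$ contains $X_\alpha^{[m+1]}$ only for $\alpha=(d,d,j)$
with $d\ge2$ and $j$ odd. Apply \eq{resum} with $m+1$ in place of $m$.
The term with $r=0$ is constant. The only terms that can be singular at
$im$ have $r=1$, $\{n_0,n_1\}=\{1,m\}$, and $\nu_1$ on the left
half-line. Therefore
\[
X^{[m+1]}_{ddj}=s_1(\pi s_1)^{m-1}\int_{t+x_d-x_b}^\infty
\bigl(k_1k_m^{(j-1)}+k_mk_1^{(j-1)}\bigr)(u)\,du+\text{regular terms}.
\]
For $d\ne b$ the constant $x_d-x_b$ is positive, and the integral is
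regular.

Let $t$ go once counterclockwise around $im$. The residue of $k_m$ at
this point is $1/(2i)$. Since $j$ is odd, the two parts of the integrand
have the same residue, $k_1^{(j-1)}(im)/(2i)$. So $X^{[m+1]}_{bbj}$
changes by $-2\pi s_1(\pi s_1)^{m-1}k_1^{(j-1)}(im)$. By (ii),
$X^{[m]}_{1b0}$ changes by $-\pi(\pi s_1)^{m-1}$, and all other
$X_\alpha^{[m]}$ are single-valued near $im$. Since $\widetilde Q_m$
does not change,
\[
W^{[v+1]}_{1b0}(t)
+2s_1\sum_{j\ \mathrm{odd}}k_1^{(j-1)}(im)\,W^{[v]}_{bbj}(t)=0 .
\]
This holds near $t=im$, and hence for all $t\in\Omega_{v+1}$. Fix $t>0$.
The left-hand side is a rational function of $m$ that vanishes at all
large integers, so it vanishes identically. The functions
$1,k_1,k_1'',\dots$ are linearly independent, because their poles at $i$
have different orders. Thus $W^{[v]}_{bbj}=0$ on an open set of
configurations, and so everywhere. All $W_\alpha^{[v]}$ vanish, contrary
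to the choice of $v$. The theorem is proved.

Let us finally indicate what the arguments rest on. Identities \eq{quad}
and \eq{det} need only the solvability of \eq{dress}, the dependence of
the kernel on the difference of its arguments and, for \eq{quad}, its
evenness. Commuting such an operator with $\partial$ is a classical
device for convolution equations on an interval \cite{Sa}. In the ground
state, the dressed edge values are also known to lead to Krein's
differential system with a spectral parameter \cite{Kr,AK}.
Multiplication by $e^{\kappa(\lambda-\mu)}$ turns $G$ into the
scattering phase for the function $e^{\kappa\lambda}g(\lambda)$ in place
of $\varphi$. For one Fermi sea, \eq{quad} and \eq{det} can therefore
also be derived from \cite{S} and \cite{KS}, whose proofs do not require
an odd bare phase. What we believe to be new is the determinant identity
for a general filling and, above all, the theorem and its corollary.

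In the proof of the theorem, the linearization of a minimal relation
goes back to Hurwitz \cite{H}. The idea of following the new
singularities of successive series coefficients was used for lattice
models by Guttmann and Enting \cite{GE}. The properties of the Bose gas
that entered are the transcendence of $\pi$ and the convolution rule for
the kernels $k_n$. The proof applies equally at $z=-1/\pi$, that is, to
states of the isotropic Heisenberg chain with real rapidities.

The theorem concerns relations that hold when the points move
independently. For the ground state this is no restriction, since a
translation brings the two Fermi points to $\pm q$. We make no claim
about relations that hold only for symmetric arrangements of several
seas, or only for the particular weight that solves the Yang--Yang
equation.

\end{document}
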